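# Multiplicities of Schubert varieties in all isotropic Grassmannians and two-step flag varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ikeda and Naruse expressed localized Schubert classes on ordinary and maximal isotropic Grassmannians as sums over excited Young diagrams, and deduced the multiplicities of singular points. We give a formula for the equivariant class of the tangent cone, with an extra parameter recording dilation, that extends theirs to every parabolic subgroup of depth at most two. It yields the multiplicity of every point on every Schubert variety in all symplectic and orthogonal Grassmannians, all two-step flag varieties and all adjoint varieties. These multiplicities are independent of the characteristic.

## 1. Introduction

Let $G$ be a connected reductive group over an algebraically closed field. Fix opposite Borel subgroups $B,B^-$ with common torus $T$, roots $\Phi\supset\Phi^+$ and Weyl group $W$. We regard $S=\operatorname{Sym}X^*(T)$ as a ring of polynomial functions on $\mathfrak t=X_*(T)\otimes\mathbb Q$. Put
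$$X^w=\overline{B^-wB/B},\qquad \xi^w(v)=[X^w]|_v\in S .$$

The tangent cone of $X^w$ at $v$ is stable under $T\times\mathbb G_m$, where $\mathbb G_m$ dilates the tangent space with weight $t$. Let $\Gamma^w(v)\in S[t]$ be its equivariant class. Then
$$\Gamma^w(v)\big|_{t=0}=\xi^w(v),\qquad \operatorname{mult}_vX^w=\text{the coefficient of }t^{\ell(w)}\text{ in }\Gamma^w(v).$$
Schubert varieties in $G/P$ pull back to Schubert varieties in $G/B$ under a smooth map, and every point is a $B^-$-translate of a fixed point. So it suffices to study these classes.

### Previous results

Ikeda and Naruse [IN], and independently Kreiman [Kr] in types A and C, wrote $\xi^w(v)$ as a sum over excited Young diagrams for ordinary and maximal isotropic Grassmannians. On a cominuscule variety, a one-parameter subgroup of $T$ dilates the tangent space. The multiplicity is then a specialization of $\xi^w(v)$, equal to the number of diagrams. See also [LW, RZ, GR, RU, GK1].

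The most general explicit multiplicity formulas that we know of cover two situations.

* **Vexillary Schubert varieties.** These were treated by Li and Yong [LY] in type A, and by Anderson, Ikeda, Jeon and Kawago [AIJK] in all classical types. Up to affine factors, their singularities are those of cominuscule Schubert varieties.
* **Cominuscule points.** Graham and Kreiman [GK2] treat the points at which a one-parameter subgroup of $T$ dilates the tangent space of a slice.

Generic singularities have also been studied, for example in [BP]. Rosenthal and Zelevinsky [RZ] cite a note of Lakshmibai [La], which we have not been able to consult, for recurrences on more general flag varieties. The later papers [LY, AIJK] treat the general problem as open.

For non-maximal isotropic Grassmannians, polynomials representing the Schubert classes are known [IM, TW, Ta]. They give $\Gamma^w(v)$ at $t=0$. The specialization argument does not apply, because no one-parameter subgroup of $T$ acts by dilation.

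### The new result

Fix $h\in\mathfrak t$ such that
$$\alpha(h)\in\{0,1,2\}\quad\text{for all }\alpha\in\Phi^+,$$
and put $\Phi_i=\{\alpha:\alpha(h)=i\}$. Let $P\supset B$ be the parabolic subgroup with Levi roots $\Phi_0$. We say that $P$ has *depth at most two*. Let $W^P=\{v:v(\Phi_0\cap\Phi^+)\subset\Phi^+\}$.

The even roots $\Psi=\Phi_{-2}\cup\Phi_0\cup\Phi_2$ form a closed subsystem, with positive roots $\Psi^+=\Psi\cap\Phi^+$. Let $K\supset T$ be the corresponding connected reductive subgroup and $W_K$ its Weyl group.

Let $v\in W^P$. There is a unique $x\in W_K$ with $\Psi\cap v^{-1}\Phi^+=x^{-1}\Psi^+$. Thus
$$v=v_0x,\qquad v_0\Psi^+\subset\Phi^+ .$$
Choose a reduced word $x=s_{\gamma_1}\cdots s_{\gamma_k}$, where the $\gamma_j$ are simple roots **of $\Psi$**. Put
$$\delta_j=v_0\gamma_j,\qquad \beta_j=v_0s_{\gamma_1}\cdots s_{\gamma_{j-1}}\gamma_j .$$

For $w\in W$, let $\mathfrak S_w(p,q)$ be any polynomial on $\mathfrak t\times\mathfrak t$ representing $[X^w]$, in the sense that
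$$\xi^w(u)(q)=\mathfrak S_w(u^{-1}q,q)\qquad(u\in W).$$
Such polynomials exist by the Borel presentation. In classical types one can use double Schubert polynomials.

Let $\partial_\delta F=(F-s_\delta F)/\delta$, acting on the variable $q$. For $D=\{j_1<\dots<j_r\}\subset\{1,\dots,k\}$, define
$$f_D(p)=\big(\partial_{\delta_{j_r}}\cdots\partial_{\delta_{j_1}}\mathfrak S_w\big)(-p,-v_0p).$$
Put $x_D=s_{\gamma_{j_1}}\cdots s_{\gamma_{j_r}}$, and call $D$ *reduced* if this word is reduced in $W_K$.

**Theorem.** *Let $v\in W^P$, and let $w\in W$ be arbitrary.*

**(a)** *The polynomial $f_D$ is zero unless $D$ is reduced, and then it depends on $D$ only through $x_D$. It is a nonnegative integer combination of products of distinct roots in $\Phi_1$. In particular, $f_D(h)\in\mathbb Z_{\ge0}$.*

**(b)** *The class of the tangent cone is*
$$\Gamma^w(v)(q,t)=\sum_{D}f_D(th-v^{-1}q)\prod_{j\in D}\big(\beta_j(q)+t\big).$$

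**(c)** *The multiplicity is*
$$\boxed{\ \operatorname{mult}_vX^w=\sum_Df_D(h)=\Big[(1+\partial_{\delta_k})\cdots(1+\partial_{\delta_1})\,\mathfrak S_w(-h,q)\Big]_{q=-v_0h}\ }$$

For cominuscule $P$, take $h$ to be twice the corresponding fundamental coweight. Then $K=G$ and $v_0=e$. The weight $f_D$ is $1$ if $D$ is a reduced subword for $w$, and $0$ otherwise. For $w\in W^P$, these subwords are the excited Young diagrams [IN, §§4, 7]. So (b) at $t=0$ becomes the Ikeda–Naruse formula in types A, C and D, and (c) becomes their multiplicity formula.

For simple $G$, the depth condition says that the coefficients of the highest root at the nodes defining $P$ sum to at most $2$. The theorem therefore covers **all points of all Schubert varieties** in the following spaces:

* the Grassmannians of isotropic $m$-planes, symplectic or orthogonal, for every $m$;
* the two-step flag varieties $Fl(a,b;n)$;
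* the adjoint varieties of all types;
* the further spaces $D_n/P_{1,n}$, $E_6/P_3$, $E_6/P_5$, $E_6/P_{1,6}$, $E_7/P_2$, $E_7/P_6$, $E_8/P_1$ and $F_4/P_4$, in Bourbaki numbering.

Since $w$ is arbitrary, it also covers every Schubert variety in $GL_n/B$ at every permutation with at most two descents. The formulas depend only on the root datum, so all these multiplicities are **independent of the characteristic**. This answers, in these cases, a question raised in [LY].

The theorem does not treat depth three or more, and it does not give Hilbert series. In $G/B$ it complements [AIJK, GK2] rather than containing them. The nonnegative integers $f_D(h)$ are computed by divided differences, and we do not give a general counting rule for them.

## 2. Standard facts

We use equivariant Chow groups [EG, Br]. An invariant linear subspace of a representation has class equal to the product of the weights of the quotient. If $Z$ is an invariant pure-dimensional subscheme of a smooth $T$-variety and $b$ is a fixed point, $\Gamma(Z,b)\in S[t]$ denotes the class of the tangent cone at $b$. The following facts hold in every characteristic.

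**(F1) Multidegrees** [MS, Ch. 8]. Let a torus act diagonally on an affine space with weights $\lambda_i$. An invariant subscheme $Z$ of pure codimension $c$ has class
$$[Z]=\sum_{|I|=c}a_I\prod_{i\in I}\lambda_i .$$
Here the $a_I\in\mathbb Z_{\geq 0}$ are the multiplicities of the coordinate subspaces in a monomial initial scheme of $Z$. In particular, they do not depend on the torus. If $Z$ is a cone, its degree is $\sum a_I$.

**(F2) Normal cones** [Fu, Chs. 5–6, B.6]. Let $V$ be a smooth closed invariant subvariety of the ambient variety. The normal cone of $Z\cap V$ in $Z$ is a closed subscheme of the normal bundle of $V$, of the same pure dimension as $Z$. Its $T$-class and $[Z]$ have the same restriction to $V$. In particular, $\Gamma(Z,b)|_{t=0}=[Z]|_b$.

Under a smooth equivariant morphism, tangent cones pull back along the differential. So $\Gamma$ is unchanged by smooth pullback.

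**(F3) Proper intersections** [Fu, §8.2]. If two effective invariant cycles on a smooth variety meet in the expected dimension, their equivariant product is represented by an effective invariant cycle.

**(F4) Flag varieties** [Br, Ri]. In a flag variety $Y$, let $Y^y$ be the $B^-$-Schubert variety of codimension $\ell(y)$, and $Y_y$ the $B$-Schubert variety of dimension $\ell(y)$. Their classes are dual $S$-bases of $A_T^*(Y)$. Restriction to the fixed points is injective. If $Y_y\cap Y^u$ is nonempty, it has dimension $\ell(y)-\ell(u)$.

**(F5) The subword formula** [AJS, Bi]. If $u=s_{\alpha_1}\cdots s_{\alpha_l}$ is reduced, then
$$\xi^y(u)=\sum_J\prod_{j\in J}s_{\alpha_1}\cdots s_{\alpha_{j-1}}\alpha_j,$$
where $J$ runs over the reduced subwords with product $y$.

## 3. Proof of the theorem

We realize the tangent cone as a local piece of a cone $C\subset N\times Y$, where $Y$ is the flag variety of $K$ and $N$ has weights $\Phi_1$. The Schubert coefficients of $[C]$ turn out to be classes of cycles on $N$ alone. Since $h$ acts on $N$ by a scalar, their $T$-classes determine their $T\times\mathbb G_m$-classes.

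The embedding in Step 2 is an analogue, for $K$, of a section of the Billey–Braden pattern map [BB, AS]. The transversality argument in Step 4 is of the kind used to prove Graham positivity [Gr, An].

### Step 1. Inversion

**Lemma 1.** *For all $w,u\in W$,*
$$\Gamma^w(u)(q,t)=\Gamma^{w^{-1}}(u^{-1})(-u^{-1}q,t).$$

*Proof.* Let $g\mapsto g^\top$ be an antiautomorphism of $G$ that fixes $T$ pointwise and exchanges opposite root subgroups [Ja, II.1.16]. It induces inversion on $W$ and sends $\overline{B^-wB}$ to $\overline{B^-w^{-1}B}$.

Let $T$ act on $G$ by $a*_ug=a\,g\,(u^{-1}a^{-1}u)$. This action fixes each representative $\dot u$ of $u$, and the smooth map $G\to G/B$ is equivariant. By (F2), $\Gamma^w(u)=\Gamma(\overline{B^-wB},\dot u)$.

Now $(a*_ug)^\top=a'*_{u^{-1}}g^\top$, where $a'=u^{-1}a^{-1}u$. The automorphism $a\mapsto a'$ induces $q\mapsto-u^{-1}q$ on $\mathfrak t$. ∎

At $t=0$, the lemma gives
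$$\xi^{w^{-1}}(u^{-1})(p)=\mathfrak S_w(-p,-up).\tag{1}$$
From now on put $X=X^{w^{-1}}$. We will compute $\Gamma(X,v^{-1})$.

### Step 2. The polynomials $f_D$ are Schubert coefficients

Let $B_K\subset B$ and $B_K^-\subset B^-$ be the Borel subgroups of $K$ given by $\pm\Psi^+$, with unipotent radicals $U_K$ and $U_K^-$. Put $Y=K/B_K$. Since $v_0\Psi^+\subset\Phi^+$, there is a $K$-equivariant morphism
$$\iota:Y\to G/B,\qquad gB_K\mapsto gv_0^{-1}B .$$
It sends $x^{-1}$ to $v^{-1}$. Define $c_y\in S$ by
$$\iota^*[X]=\sum_{y\in W_K}c_y\,[Y^{y^{-1}}].\tag{2}$$

**Lemma 2.** *If $D$ is reduced, then $f_D=c_{x_D}$. Otherwise $f_D=0$.*

*Proof.* For a simple root $\gamma$ of $\Psi$ and a function $\phi:W_K\to\operatorname{Frac}S$, put
$$(\Delta_\gamma\phi)(u)=\frac{\phi(s_\gamma u)-\phi(u)}{u^{-1}\gamma}.$$
Let $\phi_y(u)=[Y^{y^{-1}}]|_{u^{-1}}$. Apply (F5) to $K$, separating the subwords that use the last letter. This gives the usual recursion
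$$\Delta_\gamma\phi_y=\begin{cases}\phi_{s_\gamma y}&\text{if }s_\gamma y<y,\\0&\text{otherwise.}\end{cases}$$
Also, $\phi_y(e)$ is $1$ for $y=e$ and $0$ for all other $y$.

For a polynomial $Q(p,q)$, put $\phi_Q(u)(p)=Q(-p,-v_0up)$. Let $\delta=v_0\gamma$. At $q=-v_0up$ we have
$$s_\delta q=-v_0s_\gamma up,\qquad \delta(q)=-(u^{-1}\gamma)(p).$$
Hence $\Delta_\gamma\phi_Q=\phi_{\partial_\delta Q}$.

By (1) and (2), $\phi_{\mathfrak S_w}=\sum_yc_y\phi_y$. The operators $\Delta_\gamma$ are $S$-linear, so
$$f_D=\sum_yc_y\,\big(\Delta_{\gamma_{j_r}}\cdots\Delta_{\gamma_{j_1}}\phi_y\big)(e).$$
The factor multiplying $c_y$ is $1$ if $s_{\gamma_{j_1}}\cdots s_{\gamma_{j_r}}$ is a reduced word for $y$, and $0$ otherwise. ∎

### Step 3. A cone over $Y$

Let $M=G/B^-$, with base point $o$. Consider the $G$-stable subvariety
$$\mathcal Z=\{(gB^-,\eta):g^{-1}\eta\in X\}\subset M\times G/B .$$
It has codimension $\ell(w)$, and by equivariance it is Zariski locally trivial over each factor. Let $\mathcal X\subset M\times Y$ be its scheme-theoretic preimage under $\mathrm{id}\times\iota$. Then $\mathcal X$ is $K$-stable, locally trivial over $Y$, and of pure codimension $\ell(w)$.

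We claim that for every fixed point $y$ of $Y$,
$$\Gamma(\mathcal X,(o,y))=\Gamma(X,\iota(y)).\tag{3}$$
Put $u=\iota(y)$. Over the standard affine chart at $u$, the family $\mathcal Z$ is $T$-equivariantly the product of the chart with its fibre $\mathcal Z_u\subset M$. This trivialization pulls back along $\iota$. Hence $\Gamma(\mathcal X,(o,y))$ and $\Gamma(\mathcal Z,(o,u))$ both equal $\Gamma(\mathcal Z_u,o)$. Trivializing instead over the big cell of $M$ gives $\Gamma(\mathcal Z,(o,u))=\Gamma(X,u)$. This proves (3).

The orbit $O=K\cdot o\subset M$ is smooth and closed. Let $\mathcal N$ be its normal bundle and $N$ the fibre at $o$. The weights of $N$ are $\Phi^+\setminus\Psi=\Phi_1$.

Let $\mathcal C\subset\mathcal N\times Y$ be the normal cone of $\mathcal X\cap(O\times Y)$ in $\mathcal X$. It is $K$-stable. Its fibre over $o$,
$$C\subset N\times Y,$$
is therefore **stable under the diagonal action of $B_K^-$**. It is also stable under dilation of $N$.

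Let $A$ be the product of the root subgroups $U_\alpha$, $\alpha\in\Phi_1$, in a fixed order. As a $T$-variety we identify $A$ with $N$. Multiplication identifies $U_K\times A$ with the unipotent radical $U$ of $B$. By the Bruhat decomposition of $K$, we have $O\cap Uo=U_Ko$. The map
$$U_K\times A\times Y\to M\times Y,\qquad(n,a,\eta)\mapsto(nao,n\eta)\tag{4}$$
is thus a $T$-equivariant open immersion, and the preimage of $O\times Y$ is $U_K\times\{0\}\times Y$.

Since $\mathcal X$ is $K$-stable, its preimage is $U_K\times\mathcal X_A$, where $\mathcal X_A=\mathcal X\cap(Ao\times Y)$. In this chart, therefore, $\mathcal C=U_K\times C$, and $C$ is the normal cone of $\mathcal X_A$ along $a=0$.

It follows that $C$ has pure codimension $\ell(w)$. By (F2) and (3), its $T$-class restricts to $[X]|_{\iota(y)}$ at each fixed point $(0,y)$. Hence
$$[C]_T=\iota^*[X]\quad\text{in }A_T^*(N\times Y)=A_T^*(Y).\tag{5}$$

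### Step 4. Recovering the dilation parameter

Let $\widetilde T=T\times\mathbb G_m$, where $\mathbb G_m$ dilates $\mathcal N$ with weight $\tau$ and acts trivially on $Y$.

**Lemma 3.** *Each $c_y$ is a nonnegative integer combination of products of distinct roots in $\Phi_1$, and*
$$[C]_{\widetilde T}=\sum_{y\in W_K}c_y(p+\tau h)\,[N\times Y^{y^{-1}}].$$

*Proof.* Let $\pi:N\times Y\to N$ be the projection, which is proper. By (F4), the coefficient of $[N\times Y^y]$ in $[C]_{\widetilde T}$ is
$$\pi_*\big([C]\cdot[N\times Y_y]\big)\in A^*_{\widetilde T}(N)=S[\tau].\tag{6}$$

We check that this intersection has the expected dimension. The group $B_K^-$ preserves $C$ and acts transitively on the open cell $Y^u_\circ$ of $Y^u$. So the fibres of $C\to Y$ over that cell are all isomorphic, and they have dimension at most $\dim C-\dim Y+\ell(u)$. By (F4), $\dim(Y_y\cap Y^u_\circ)\le\ell(y)-\ell(u)$. Taking the union over $u$ gives
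$$\dim\big(C\cap(N\times Y_y)\big)\le\dim C-\dim Y+\ell(y),$$
as required.

By (F3), the class (6) is therefore that of an effective $\widetilde T$-stable cycle on $N$, possibly zero. By (F1), it has the form
$$\sum_{I\subset\Phi_1}a_I\prod_{\alpha\in I}\big(\alpha(p)+\tau\big),\qquad a_I\in\mathbb Z_{\ge0}.$$
For $\alpha\in\Phi_1$ we have $\alpha(p)+\tau=\alpha(p+\tau h)$. So (6) is obtained from its value at $\tau=0$ by substituting $p+\tau h$ for $p$. By (5) and (2), that value is $c_{y^{-1}}$. ∎

Lemmas 2 and 3 prove part (a).

Put $\rho_j=s_{\gamma_k}\cdots s_{\gamma_{j+1}}\gamma_j$. These are the roots in $\Psi^+$ made negative by $x$, or equivalently by $v$. Because $v\in W^P$, none lies in $\Phi_0$. Thus
$$\rho_j\in\Phi_2,\qquad -v\rho_j=\beta_j.\tag{7}$$

Restrict Lemma 3 to the point $(0,x^{-1})$, and apply (F5) and Lemma 2. Since $\mathcal C=U_K\times C$ in the chart (4), we obtain
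$$[\mathcal C]_{\widetilde T}\big|_{(o,x^{-1})}=\sum_Df_D(p+\tau h)\prod_{j\in D}\rho_j(p).\tag{8}$$

### Step 5. The normal cone is the tangent cone

Let $\Sigma=U_Kx^{-1}B_K/B_K$. As a $T$-variety, this cell is a vector space with origin $x^{-1}$ and weights $\rho_1,\dots,\rho_k$.

Put $U'=U_K^-\cap x^{-1}U_K^-x$. The action map $U'\times\Sigma\to Y$ is an isomorphism onto the standard chart at $x^{-1}$. Since $U_K$ preserves $\Sigma$, the map
$$U'\times U_K\times A\times\Sigma\to M\times Y,\qquad(g,n,a,\sigma)\mapsto(gnao,\,gn\sigma)$$
is a $T$-equivariant open immersion.

By $K$-stability, the preimage of $O\times Y$ is given by $a=0$. The preimage of $\mathcal X$ is $U'\times U_K\times R$, where
$$R=\mathcal X\cap(Ao\times\Sigma)\subset A\times\Sigma .$$
Let $R_0\subset A\times\Sigma$ be the normal cone of $R$ along $a=0$. The product decomposition has two consequences:

* $\Gamma(X,v^{-1})=\Gamma(R,0)$, by (3);
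* $[R_0]_{\widetilde T}$ is the right side of (8).

**Lemma 4.** *The scheme $R_0$ is the tangent cone of $R$ at the origin.*

*Proof.* The ideal $J$ of $R$ is $T$-stable. By (7), it is homogeneous for the grading in which the coordinates of $A$ have weight $1$ and those of $\Sigma$ have weight $2$.

The ideal of $R_0$ is spanned by the parts of lowest degree in the $A$-coordinates of elements of $J$. The ideal of the tangent cone is spanned by the parts of lowest ordinary degree. In both cases it suffices to use weighted homogeneous elements of $J$.

A monomial of weight $d$ and of degree $i$ in the $A$-coordinates has ordinary degree $(d+i)/2$. So for a weighted homogeneous polynomial, the two lowest parts coincide. ∎

The $\widetilde T$-weights of $A\times\Sigma$ are $\alpha(p)+\tau$ for $\alpha\in\Phi_1$, and $\rho_j(p)$ for $1\le j\le k$. The substitution
$$p\mapsto p+\tfrac t2h,\qquad\tau\mapsto\tfrac t2$$
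turns them into $\alpha(p)+t$ and $\rho_j(p)+t$. These are the weights that define $\Gamma(R,0)$. By (F1), Lemma 4 and (8),
$$\Gamma(X,v^{-1})(p,t)=\sum_Df_D(p+th)\prod_{j\in D}\big(\rho_j(p)+t\big).$$

Set $p=-v^{-1}q$ and use Lemma 1 and (7). This proves (b). Setting $q=0$ and $t=1$ gives the first equality in (c). The second follows by expanding the product of operators. ∎

## 4. Explicit forms

### Isotropic Grassmannians

Let $G=Sp_{2n}$, $SO_{2n+1}$ or $SO_{2n}$, and let $h=(1^m,0^{n-m})$ with $1\le m\le n$. Then $G/P$ is the Grassmannian of isotropic $m$-planes, or one of its components when $G=SO_{2n}$ and $m=n$. The system $\Psi$ has type $C_m\times C_{n-m}$, $D_m\times B_{n-m}$ or $D_m\times D_{n-m}$, respectively.

Write $v\in W^P$ as a signed permutation, as in [IN]. Let $j_1<\dots<j_m$ be the absolute values of $v(1),\dots,v(m)$. Let $I$ be the set of $i$ for which $j_i$ occurs with a bar.

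**The diagram.** Let $\mu$ be the strict partition with parts $m+1-i$ for $i\in I$ in the symplectic case, and $m-i$ for $i\in I$ in the orthogonal case. Label the boxes $(a,b)$ of its shifted diagram as follows.

* In the symplectic case, the label is $m+a-b$.
* In the orthogonal case, the label is $m-1+a-b$ for $a<b$. The diagonal labels are $m,m-1,m,m-1,\dots$ from the top.

**The polynomial.** Let $F(z_1,\dots,z_m)$ be $\mathfrak S_w(-h,q)$ with $q_{j_i}=z_i$ and all other coordinates zero. In the orthogonal case with $|I|$ odd, use $q_{j_m}=-z_m$ instead.

**The operators.** For $i<m$, let $\partial_i$ be the divided difference for the root $z_i-z_{i+1}$. Let $\partial_m$ be that for $2z_m$ in the symplectic case, and for $z_{m-1}+z_m$ in the orthogonal case.

**Corollary 1.** *Read the rows of $\mu$ from bottom to top, each from right to left. Starting from $F$, apply $1+\partial_i$ for each label $i$ in turn. The value of the result at $z=(-1,\dots,-1)$ is $\operatorname{mult}_vX^w$.*

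*Proof.* The element $x$ lies in $W(C_m)$ or $W(D_m)$. We have $v_0(i)=j_i$ for $i\le m$, except that $v_0(m)=\overline{j_m}$ in the orthogonal case with $|I|$ odd. So $x$ is the maximal Grassmannian element of shape $\mu$, and the reading word is a reduced word for it [IN, §7]. Now apply part (c) with $q=v_0z$. ∎

### Adjoint varieties

Let $G$ be simple with highest root $\theta$, and take $h=\theta^\vee$. Then $\Phi_2=\{\theta\}$, and the theorem gives a counting rule.

For $u\in W^P$, fix a reduced word. Let $n_w(u)$ count its reduced subwords for $w$, where a subword counts twice if it uses the letter whose root in (F5) is $-u\theta$.

**Corollary 2.** *For $v\in W^P$,*
$$\operatorname{mult}_vX^w=\begin{cases}n_w(v)&\text{if }v\theta>0,\\[2pt] \tfrac12\big(n_w(v)+n_w(vs_\theta)\big)&\text{if }v\theta<0.\end{cases}$$

*Proof.* Put $F(q)=\mathfrak S_w(-h,q)$. By (F5), $F(-uh)=n_w(u)$. If $v\theta>0$, then $k=0$ and we are done.

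Otherwise $k=1$, $v_0=vs_\theta$ and $\delta_1(-v_0h)=-2$. Part (c) gives $F(-v_0h)+\tfrac12\big(F(-vh)-F(-v_0h)\big)$. ∎

## 5. Examples

We work over $\mathbb C$. The first two examples can be checked directly from equations.

**Example 1: a reducible tangent cone.** In $Fl(1,3;5)$, take $h=(1,0,0,-1,-1)$, $w=21435$ and $v=42513$. Then $v_0=12534$, $\delta_1=q_3-q_4$, $\delta_2=q_1-q_3$, and
$$\mathfrak S_w=(q_1-p_1)(q_1+q_2+q_3-p_1-p_2-p_3).$$
The nonzero weights are $f_{\{2\}}=p_3-p_4$ and $f_{\{1,2\}}=1$. Hence
$$\Gamma^w(v)=(q_1-q_4+t)\big[(q_1-q_5+t)+(q_3-q_4+t)\big],$$
and the multiplicity is $2$.

In matrix coordinates, the slice is $z_{11}=z_{13}z_{31}+z_{12}z_{21}z_{33}=0$. Its tangent cone is $z_{11}=z_{13}z_{31}=0$, which has this class.

**Example 2: an orthogonal Schubert divisor.** Take the Schubert divisor in an orthogonal Grassmannian with $m\le n-2$, at the point $\{\bar1,\dots,\bar m\}$. Here $\mathfrak S_w=\sum_{i\le m}(q_i-p_i)$ and $\mu=(m-1,\dots,1)$.

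* For even $m$, we have $F(-1,\dots,-1)=0$. The only nonzero divided difference is $\partial_mF=2$, and the label $m$ occurs $m/2$ times. The multiplicity is $m$.
* For odd $m\geq 3$, we have $F(-1,\dots,-1)=2$. The only nonzero divided difference is $\partial_{m-1}F=2$, and its label occurs $(m-1)/2$ times. The multiplicity is $m+1$.

The local equation is $\det(H+Q)=0$, where $H$ is a generic skew-symmetric matrix and $Q$ is symmetric and quadratic in the other coordinates. For even $m$, the lowest term is $\operatorname{Pf}(H)^2$, of degree $m$. For odd $m$, it is $\operatorname{tr}(\operatorname{adj}(H)Q)$, of degree $m+1$.

**Example 3: a symplectic corank locus.** In $IG(3,2n)$ with $n\ge6$, let $V_0=\langle e_{\bar1},e_{\bar2},e_{\bar3}\rangle$. Consider the Schubert variety $\{V:\dim(V\cap V_0^\perp)\ge2\}$ at the point $V_0$.

The Thom–Porteous formula gives $F=c_2^2-c_1c_3$, where $\sum c_i\zeta^i=\prod_{i=1}^3(1+z_i\zeta)/(1-\zeta)$. In the variables $(a,b,c)=(z_1+1,z_2+1,z_3+1)$,
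$$F=a^2b^2+a^2c^2+b^2c^2+abc(a+b+c).$$
The diagram is $\mu=(3,2,1)$, with reading word $3,2,3,1,2,3$.

Put $g=\partial_3F=ab(a+b)+2(a^2+ab+b^2)$. The first four operators give
$$F+2g+(a+3)(a+b+c+1).$$
Setting $a=0$, applying $1+\partial_2$ and then setting $b=0$ gives $7c+3$. The last operator gives $7c+10$. The multiplicity is therefore $10$.
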